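\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Gromov's waist of Gaussian measures via Brouwer's theorem]{Gromov's waist of Gaussian measures via Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Gromov's waist theorem for Gaussian measures, in the general form due to Akopyan and Karasev: the measure need not be radially symmetric, and a single fiber of a continuous map $\mathbb R^n\to\mathbb R^k$ satisfies the sharp estimate for its $t$-neighborhoods for all $t$ at once.

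The proof needs no convex partitions, no Borsuk--Ulam type theorem, and no optimal transportation. It consists of a Taylor expansion of the normal density, a general position argument, and Brouwer's fixed point theorem. It also applies to maps into any separable metric space of dimension at most $k$.
\end{abstract}

\subjclass[2020]{49Q20, 53C23, 60E15}

\maketitle

\section{Introduction}

Gromov showed in \cite{grom2003} that every continuous map $\mathbb R^n\to\mathbb R^k$ has a fiber whose neighborhoods are, for a radially symmetric Gaussian measure, at least as heavy as those of a linear subspace of codimension $k$. Akopyan and Karasev \cite[Theorem 1.1]{ak2018} removed the symmetry assumption. Writing $X+t$ for the $t$-neighborhood of a set $X\subseteq\mathbb R^n$, we can state their result as follows:

\begin{theorem}[Gromov; Akopyan and Karasev]
\label{theorem:waist}
Suppose $1\le k\le n$ and $a_1\ge\dots\ge a_n>0$. Denote by $\gamma$ the measure on $\mathbb R^n$ with density $e^{-a_1x_1^2-\dots-a_nx_n^2}$, and by $\mathbb R^{n-k}$ the span of the first $n-k$ coordinate vectors. Every continuous map $f:\mathbb R^n\to\mathbb R^k$ has a fiber $f^{-1}(y)$ satisfying
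\begin{equation}
\label{equation:waist}
\gamma(f^{-1}(y)+t)\ge\gamma(\mathbb R^{n-k}+t)\quad\text{for all } t>0.
\end{equation}
\end{theorem}

The proofs in \cite{grom2003,klartag2016,ak2018} share one scheme, which also serves for the sphere \cite{mem2009}. A binary tree of hyperplanes cuts the space into convex ``pancakes'' that are nearly $k$-dimensional. Every pancake receives a center, which has to depend on it continuously and to have heavy balls around it. A Borsuk--Ulam type theorem for the automorphism group of the tree then places all the centers in one fiber. The simplest earlier proof of Theorem \ref{theorem:waist} that we know is the one in \cite{ak2018}, where the centers come from Caffarelli's contraction theorem \cite{caffarelli2000} and the stability of monotone transportation.

In this paper we avoid decomposing the measure. Instead of finding many pieces for one value $y$, we find one piece for each value $y$. Suppose every fiber violates \eqref{equation:waist}. We deform $\gamma$ by small steps, continuously in $y$, into a nearly $k$-dimensional Gaussian measure that still witnesses the violation at $y$. Continuity can be maintained because each step chooses a direction in a space of dimension $k+1$, while there are only $k$ parameters. If $m(y)$ is the mean of the resulting measure, then Brouwer's theorem gives a point with $f(m(y))=y$. But a nearly $k$-dimensional Gaussian measure centered on a fiber is too concentrated near this fiber to be a witness.

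Several ingredients have been used before. The closest work is that of Klartag \cite{klartag2017}, who treated \emph{holomorphic} maps by writing the standard Gaussian measure as a mixture of low-dimensional Gaussian measures centered on a fiber. We take from there the idea of using such measures in place of pancakes. His tool is Eldan's stochastic localization \cite{eldan2013}, and our step is a deterministic Gaussian form of its discrete step, the multiplication of a density by an affine function, see \cite[Section 3]{lee-vempala2016}. Restricting each step to a prescribed subspace of directions imitates Gromov's way of making pancakes. Following a single piece on which an integral inequality survives is the principle of the localization lemma of Lov\'asz and Simonovits \cite{ls1993}, and a partition of unity is combined with Brouwer's theorem as in \cite{browder1968}. What appears to be new is the localization with a continuous parameter, Theorem \ref{theorem:family}, and its use in place of the Borsuk--Ulam type theorem.

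The argument uses little about the target besides its dimension, so it gives more:

\begin{theorem}
\label{theorem:general-target}
Theorem \ref{theorem:waist} remains true for continuous maps $f:\mathbb R^n\to Y$, where $Y$ is any separable metric space of covering dimension at most $k$, for example a finite $k$-dimensional polyhedron.
\end{theorem}

We are not aware of an earlier sharp estimate for such targets. Maps from the sphere to manifolds were handled by Karasev and Volovikov \cite{karvol2013}. A non-sharp waist inequality for maps between simplicial complexes, with the fiber depending on the radius, was recently found by Huo, Ouyang, Shi, and Tsukamoto \cite{host2026}.

In Section \ref{section:waist} we state the localization theorem and deduce Theorem \ref{theorem:waist} from it. Section \ref{section:family} proves the localization theorem. Section \ref{section:targets}, which is not needed for Theorem \ref{theorem:waist}, lists the changes that yield Theorem \ref{theorem:general-target}.

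\section{Gaussian measures: Proof of Theorem \ref{theorem:waist}}
\label{section:waist}

For $k=n$ the fiber through the origin satisfies \eqref{equation:waist}, so let $k<n$. We scale $\gamma$ to be a probability measure and work with closed neighborhoods. The version for open neighborhoods follows, since the right-hand side of \eqref{equation:waist} is continuous in $t$. The closed ball of radius $t$ centered at $x$ is denoted by $B_x(t)$.

We begin with the measures of balls. For $m\in\mathbb R^n$ and a positive definite matrix $S$ with eigenvalues $\lambda_1(S)\ge\dots\ge\lambda_n(S)$, let $\gamma_{m,S}$ be the Gaussian probability measure with mean $m$ and covariance $S$. Thus $\gamma=\gamma_{0,S_0}$, where
\[
S_0=\diag\left(\frac1{2a_1},\dots,\frac1{2a_n}\right),\qquad \sigma_i:=\lambda_i(S_0)=\frac{1}{2a_{n+1-i}}.
\]
Take independent standard normal variables $Z_1,\dots,Z_n$ and put, for $\delta\ge0$,
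\[
p_\delta(t)=\mathbb P\left(\sigma_1Z_1^2+\dots+\sigma_kZ_k^2+\delta\,(Z_{k+1}^2+\dots+Z_n^2)\le t^2\right).
\]
Then $p_0(t)=\gamma(\mathbb R^{n-k}+t)$. Also $p_\delta(t)\to p_0(t)$ as $\delta\to+0$, because the law of $\sum_{i\le k}\sigma_iZ_i^2$ has no atoms.

Call a positive definite matrix $S$ \emph{$\delta$-thin} if $S\le S_0$ as quadratic forms and $\lambda_{k+1}(S)\le\delta$. For such a matrix the min-max principle gives $\lambda_i(S)\le\sigma_i$ for all $i$, and hence
\begin{equation}
\label{equation:ball}
\gamma_{m,S}(B_m(t))=\mathbb P\left(\lambda_1(S)Z_1^2+\dots+\lambda_n(S)Z_n^2\le t^2\right)\ge p_\delta(t).
\end{equation}

The following statement, proved in the next section, takes the place of the pancake decomposition.

\begin{theorem}
\label{theorem:family}
Let $Y=[0,1]^k$ and let $\phi_y:\mathbb R^n\to[0,1]$, $y\in Y$, be Borel functions such that $\phi_y(x)$ is continuous in $y$ for each $x$. For every $\delta>0$ there are points $m(y)\in\mathbb R^n$ and $\delta$-thin matrices $S(y)$, both depending continuously on $y\in Y$, such that
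\[
\int\phi_y\,d\gamma_{m(y),S(y)}\le\int\phi_y\,d\gamma+\delta\quad\text{for all } y\in Y.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:waist}]
Composing $f$ with a homeomorphism $\mathbb R^k\to(0,1)^k$ only renames the fibers, so we regard $f$ as a map to $Y=[0,1]^k$. Assume the theorem fails. Then for every $y\in Y$, including those with empty fibers, there is $t>0$ with
\[
\gamma(f^{-1}(y)+t)<p_0(t).
\]

This inequality persists when $y$ is replaced by a small closed ball $U\subseteq Y$ around $y$, because the closed sets $f^{-1}(U)+t$ decrease to $f^{-1}(y)+t$ as $U$ shrinks to $y$. Indeed, if $x$ belongs to all of them, then the nested compact sets $B_x(t)\cap f^{-1}(U)$ are nonempty, and their common point lies in $f^{-1}(y)$.

By compactness, there are closed balls $U_1,\dots,U_N$ whose interiors cover $Y$, and numbers $t_j>0$, such that the sets $W_j=f^{-1}(U_j)+t_j$ satisfy $\gamma(W_j)<p_0(t_j)$. Fix $\delta>0$ so small that
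\begin{equation}
\label{equation:deficit}
\gamma(W_j)+\delta<p_\delta(t_j),\qquad j=1,\dots,N.
\end{equation}
Take a continuous partition of unity $\psi_1,\dots,\psi_N$ on $Y$ with $\psi_j$ vanishing outside $U_j$, and apply Theorem \ref{theorem:family} to the functions
\[
\phi_y=\sum_j\psi_j(y)\,\mathbf 1_{W_j}.
\]

By Brouwer's theorem the continuous map $f\circ m:Y\to Y$ has a fixed point $y$. Whenever $\psi_j(y)>0$ we have $f(m(y))=y\in U_j$, and therefore $W_j$ contains the ball $B_{m(y)}(t_j)$. Now \eqref{equation:ball} and Theorem \ref{theorem:family} give
\[
\sum_j\psi_j(y)\,p_\delta(t_j)\le\int\phi_y\,d\gamma_{m(y),S(y)}\le\sum_j\psi_j(y)\left(\gamma(W_j)+\delta\right),
\]
contradicting \eqref{equation:deficit}.
\end{proof}

\section{Localization with a parameter: Proof of Theorem \ref{theorem:family}}
\label{section:family}

We need two lemmas. The first says that a small shift of the mean, accompanied by the right decrease of the covariance, multiplies a Gaussian density by an affine function, up to an error of the \emph{third} order.

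\begin{lemma}
\label{lemma:tilt}
Let $S$ be positive definite, $\langle Sw,w\rangle=1$, and $0<\epsilon\le1/2$. Put
\begin{equation}
\label{equation:step}
m'=m+\epsilon Sw,\qquad S'=S-\epsilon^2(Sw)(Sw)^T.
\end{equation}
Then $S'$ is positive definite, and every Borel function $\phi:\mathbb R^n\to[0,1]$ satisfies
\[
\int\phi\,d\gamma_{m',S'}\le\int\phi(x)\left(1+\epsilon\langle w,x-m\rangle\right)d\gamma_{m,S}(x)+C\epsilon^3,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Choose an orthogonal matrix $Q$ taking $e_1$ to the unit vector $S^{1/2}w$, and put $A=S^{1/2}Q$. Then $AA^T=S$, $Ae_1=Sw$, and $A^Tw=e_1$. Hence $S'=A(\Id-\epsilon^2e_1e_1^T)A^T$ is positive definite, and the substitution $x=m+Az$ reduces the inequality to the case $m=0$, $S=\Id$, $w=e_1$.

In this case the two Gaussian measures are product measures differing only in the first factor. So it suffices to show that the density
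\[
h_\epsilon(s)=\frac1{\sqrt{2\pi(1-\epsilon^2)}}\exp\left(-\frac{(s-\epsilon)^2}{2(1-\epsilon^2)}\right)
\]
satisfies
\begin{equation}
\label{equation:taylor}
\int_{\mathbb R}\left|h_\epsilon(s)-(1+\epsilon s)h_0(s)\right|ds\le C\epsilon^3.
\end{equation}
For fixed $s$ and $\epsilon\to0$ we have
\[
\ln\frac{h_\epsilon(s)}{h_0(s)}=\epsilon s-\frac{\epsilon^2s^2}{2}+O(\epsilon^3)=\ln(1+\epsilon s)+O(\epsilon^3),
\]
so $(1+\epsilon s)h_0(s)$ is the Taylor polynomial of $h_\epsilon(s)$ in $\epsilon$ of order two. The derivative $\partial_\epsilon^3h_\epsilon(s)$ equals $h_\epsilon(s)$ times a polynomial in $s$ of degree at most $6$, whose coefficients are bounded for $0\le\epsilon\le1/2$. Thus $\int|\partial_\epsilon^3h_\epsilon(s)|\,ds$ is bounded in this range, and Taylor's formula with the integral remainder gives \eqref{equation:taylor}.
\end{proof}

The second lemma is a standard general position fact (compare \cite[Chapter VI]{hw1941}). It lets us make the linear term harmless for all $y$ simultaneously.

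\begin{lemma}
\label{lemma:direction}
For every continuous $\ell:Y\to\mathbb R^{k+1}$ and every $\eta>0$ there is a continuous $u:Y\to\mathbb R^{k+1}$ with $|u(y)|=1$ and $\langle\ell(y),u(y)\rangle\le\eta$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Approximate $\ell$ within $\eta/2$ by a polynomial map. The image of the $k$-dimensional cube under this map has measure zero in $\mathbb R^{k+1}$. Subtracting a vector of length less than $\eta/2$ that is not in the image, we get a nowhere vanishing continuous map $g$ with $|\ell-g|\le\eta$. Then $u=-g/|g|$ satisfies $\langle\ell,u\rangle=\langle\ell-g,u\rangle-|g|\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:family}]
For a set $I\subseteq\{1,\dots,n\}$ of $k+1$ indices, let $\mathbb R^I\subseteq\mathbb R^n$ be the coordinate subspace, $x_I$ the projection of $x$ to it, and $S_I$ the corresponding principal submatrix of $S$.

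Let us describe one step. We are given $I$, a number $0<\epsilon\le1/2$, and a continuous family $m=m(y)$, $S=S(y)$ with $S$ positive definite. The vector
\[
\ell(y)=S_I^{-1/2}\int\phi_y(x)\,(x-m)_I\,d\gamma_{m,S}(x)\in\mathbb R^I
\]
is continuous in $y$ by dominated convergence, since $m$, $S$, and $S^{-1}$ are bounded on $Y$. Take the unit vector $u=u(y)\in\mathbb R^I$ from Lemma \ref{lemma:direction} with $\eta=\epsilon^2$, and put $w=S_I^{-1/2}u\in\mathbb R^I$. Then
\[
\langle Sw,w\rangle=1,\qquad\int\phi_y(x)\langle w,x-m\rangle\,d\gamma_{m,S}(x)=\langle\ell,u\rangle\le\epsilon^2.
\]
Formula \eqref{equation:step} defines a new continuous family $m'(y)$, $S'(y)$ with $0<S'\le S$, and Lemma \ref{lemma:tilt} shows that for all $y$
\begin{equation}
\label{equation:cost}
\int\phi_y\,d\gamma_{m',S'}\le\int\phi_y\,d\gamma_{m,S}+(C+1)\epsilon^3.
\end{equation}
Since $0<S'\le S$, no principal minor increases. For the chosen $I$ we have $(Sw)_I=S_I^{1/2}u$, so $S'_I=S_I^{1/2}(\Id-\epsilon^2uu^T)S_I^{1/2}$ and
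\begin{equation}
\label{equation:gain}
\det S'_I=(1-\epsilon^2)\det S_I.
\end{equation}

Now take an integer $q\ge2$ and put $\epsilon=q^{-2}$. Starting from the constant family $m=0$, $S=S_0$, make $q^5$ steps with each of the $M=\binom n{k+1}$ sets $I$ in turn. Denote the final family by $m(y)$, $S(y)$; it is continuous and $0<S(y)\le S_0$. By \eqref{equation:cost},
\[
\int\phi_y\,d\gamma_{m(y),S(y)}\le\int\phi_y\,d\gamma+\frac{M(C+1)}{q}.
\]
By \eqref{equation:gain}, every principal minor of $S(y)$ of order $k+1$ is at most
\[
(1-q^{-4})^{q^5}\sigma_1^{k+1}\le e^{-q}\sigma_1^{k+1}.
\]
The sum of these minors is the $(k+1)$th elementary symmetric function of the eigenvalues, hence
\[
\lambda_{k+1}(S(y))^{k+1}\le\lambda_1(S(y))\cdots\lambda_{k+1}(S(y))\le Me^{-q}\sigma_1^{k+1}.
\]
Both estimates are uniform in $y$, and a sufficiently large $q$ gives the theorem.
\end{proof}

\section{Waist for maps to other spaces: Proof of Theorem \ref{theorem:general-target}}
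\label{section:targets}

Again we may assume $k<n$. Every separable metric space embeds into a compact metric space of the same dimension \cite[Chapter V]{hw1941}, so we may also assume that $Y$ is compact. Apart from being a compact metric space, the cube was used in only two places above.

The first is Lemma \ref{lemma:direction}, where we approximated $\ell$ by a map whose image has measure zero. By the definition of the covering dimension, $Y$ has a finite cover by nonempty open sets $V_i$, of multiplicity at most $k+1$, such that each $\ell(V_i)$ has diameter at most $\eta/2$. Choose points $y_i\in V_i$ and a subordinate partition of unity $\theta_i$. The map $y\mapsto\sum_i\theta_i(y)\ell(y_i)$ is within $\eta/2$ of $\ell$, and its image lies in finitely many simplices of dimension at most $k$. Thus Lemma \ref{lemma:direction} and Theorem \ref{theorem:family} hold for $Y$.

The second is the fixed point of $f\circ m$. Compose the maps in the other order. The map $m\circ f$ sends $\mathbb R^n$ into a closed ball containing the compact set $m(Y)$, so Brouwer's theorem for this ball gives a point $x$ with $m(f(x))=x$. Then $y=f(x)$ satisfies $f(m(y))=y$.

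The remaining arguments are unchanged. They produce a point $y$ satisfying \eqref{equation:waist}. Its fiber is nonempty, so $y$ belongs to the original space. \qed

\begin{remark}
The proof relies on the fact that multiplying a Gaussian density by an affine function close to $1$ gives a Gaussian density again, up to a third order error. We do not have a similar family of measures on the sphere, and so we make no claim about the spherical waist theorem of \cite{grom2003,mem2009}.
\end{remark}

\begin{question}
Can the waist theorem for maps $\mathbb S^n\to\mathbb R^k$ with $k<n$ be proved by localization with a parameter? Does it hold for maps from $\mathbb S^n$ to $k$-dimensional polyhedra?
\end{question}

\end{document}
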